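\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\hM}{\widehat{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title{A bijection for maps with prescribed face-degrees and essential girth on surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 1$, we give a bijection between decorated trees and rooted maps of essential girth at least $d$ (the essential girth is the girth of the universal cover). It controls all face-degrees and applies to every closed surface of non-positive Euler characteristic, orientable or not. Fusy and L\'ev\^eque obtained a bijection on the torus, under two conditions on the root-face, and left higher genus open. We first show that a map has essential girth at least $d$ if and only if it carries a certain weighted spanning tree, which is then unique. The weights generalize $\frac{d}{d-2}$-orientations, and the surplus of weight forced by Euler's formula sits at canonically determined vertices. We then recover the map from this tree and $k$ integers, where $k$ is the Euler genus. The trees obtained are characterized by local weight rules and by conditions of ballot type. As a consequence, on any fixed surface in this range, the maps can be counted and sampled uniformly in polynomial time.
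\end{abstract}

\section{Introduction}

Many families of planar maps are defined by restricting the face-degrees and the girth, and their counting formulas are now explained by bijections with decorated trees. The standard example is that of simple triangulations, where Poulalhon and Schaeffer~\cite{PS} read the tree off a canonical orientation with inner outdegree $3$. Bernardi and Fusy~\cite{BF1,BF2} treated all values $d$ of the girth and all face-degrees at once. Their trees, called mobiles, come from a weighting of the half-edges in which inner edges have weight $d-2$ and inner vertices have weight $d$.

On other surfaces, bijections are known both in the orientable case~\cite{CMS,Lep} and in the non-orientable case~\cite{CD,Bet}, but they give no control on short cycles. The natural parameter is then the \emph{essential girth}, which is the girth of the lift of the map to the universal cover. On the torus, Despr\'e, Gon\c{c}alves and L\'ev\^eque~\cite{DGL} handled essentially simple triangulations. Fusy and L\'ev\^eque~\cite{FL} extended this to all toroidal maps of essential girth $d$ whose root-face has degree $d$ and is enclosed by no other closed walk of length $d$.

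Beyond the torus the known results are of a different kind. Budd~\cite{Budd} counts orientable maps with even face-degrees and girth constraints, by extending the substitution method of Bouttier and Guitter~\cite{BG}. For simple triangulations there are orientations with outdegrees divisible by $3$~\cite{AGK} and a compact encoding~\cite{CFL}. As far as we know, no bijection controls the essential girth in genus at least $2$, or on a non-orientable surface. The question of higher genus is raised in~\cite{DGL} and in~\cite{FL}.

Two features of the torus are lost in higher genus. First, Euler's formula forces some vertices to have weight larger than $d$, and these vertices have to be chosen. Second, the toroidal bijections select their orientation by requiring every non-contractible cycle to be balanced, and no substitute for this condition is known.

\subsubsection*{Main results and outline of the article.}

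Our main result is Theorem~\ref{thm:main}. It states that, for every $d\geq1$ and every surface of Euler genus $k\geq2$, the rooted maps of essential girth at least $d$ are in bijection with an explicit family of plane trees, which we call \emph{$d$-mobiles}. Faces correspond to black vertices of the same degree. The surface may be non-orientable, and nothing is assumed about the root-face.

A $d$-mobile follows the weight rules of the planar mobiles, with two changes. It has $k$ \emph{special leaves}, each carrying an integer that tells how to create the topology. It also has vertices called \emph{gates}, which share the surplus of weight $d(k-2)$.

In Section~\ref{sec:prelim} we express the girth condition by linear inequalities and recall Jaeger trees. In Section~\ref{sec:canonical} we show that these inequalities hold exactly when the map has a \emph{canonical} weighted spanning tree, and that this tree is unique. The surplus is placed greedily, starting from the root, and the order of the tour of the tree takes over the role of balancedness. Section~\ref{sec:bij} states the bijections and spells out the case of essentially simple triangulations. Section~\ref{sec:count} treats counting and sampling. The proofs of the bijections are in Section~\ref{sec:proofs}.

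We rely on several earlier ideas. Selecting a spanning tree by means of its tour goes back to Bernardi~\cite{Be}. Our Lemma~\ref{lem:jaeger} is a form of the dissection theorem of K\'alm\'an and T\'othm\'er\'esz~\cite{KT}, reproved in the setting that we need. Fusy and Guitter~\cite{FG} used Bernardi's theorem to encode maps of unfixed genus, without girth constraints, by trees with an integer on every closing leaf, and our marks resemble theirs. The contributions here are the placement of the surplus (Proposition~\ref{prop:canonical}), a closure that controls the face-degrees and the surface together (Theorem~\ref{thm:closure}), and their combination.

\subsubsection*{Limitations.}

The mobiles of~\cite{FL} are unrooted and are subject only to local rules and balancedness. Ours are rooted and are subject to positivity conditions along their contour, as well-labeled trees are. On the torus our bijection therefore differs from that of~\cite{FL}, and we do not derive algebraic generating functions from it. We do not know whether the positivity conditions can be removed for $k>2$. The projective plane is not covered.

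\section{Preliminaries}\label{sec:prelim}

\subsection{Maps, regions and essential girth}

Surfaces are closed and connected. A surface of Euler characteristic $2-k$ has \emph{Euler genus} $k$, so that $k=2g$ for the orientable surface of genus $g$. A \emph{map} is a cellular embedding of a connected graph with at least one edge, loops and multiple edges being allowed. It is \emph{rooted} if a corner is marked and given a local orientation. The vertex and the face at this corner are denoted by $v_0$ and $f_0$.

If $k\geq2$, a map $M$ lifts to an infinite map $M^\infty$ in the plane. The \emph{essential girth} of $M$ is the length of a shortest cycle of $M^\infty$. We call $M$ \emph{essentially simple} if its essential girth is at least $3$.

Following~\cite{FL}, a \emph{region} is a set $R$ of vertices, edges and faces that contains all edges incident to its vertices and all faces incident to its edges. Thus $R$ is an open subset of the surface. Let $\chi(R)$ be its number of vertices and faces minus its number of edges. This is the Euler characteristic of $R$, since $R$ retracts onto the corresponding subcomplex of the dual map. Let $\ell(R)$ be the number of sides of faces of $R$ that lie on an edge outside $R$.

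Fix $d\geq1$ and define the \emph{demand} of a vertex $v$, an edge $e$ and a face $f$ by
\[
\rho(v)=-d,\qquad \rho(e)=d-2,\qquad \rho(f)=\deg(f)-d .
\]
Throughout, the value of a function on a set is the sum of its values on the elements. Counting sides of faces gives
\begin{equation}\label{eq:rho}
\rho(R)=\ell(R)-d\,\chi(R).
\end{equation}

\begin{lemma}\label{lem:girth}
A map $M$ of Euler genus $k\geq2$ has essential girth at least $d$ if and only if $\rho(R)\geq0$ for every region $R$.
\end{lemma}

\begin{proof}
For a set $F$ of faces of $M^\infty$, let $\partial F$ be the set of edges having a face of $F$ on exactly one side. If $F$ is finite and non-empty, then $\partial F$ is a non-empty even subgraph, so it contains a cycle.

Suppose that the essential girth is at least $d$. By additivity it is enough to consider a connected region $R$. If $\chi(R)\leq0$, then $\rho(R)\geq0$ by~\eqref{eq:rho}. Otherwise $R$ is an open disk and $\chi(R)=1$. The set $F$ of faces of a lift of $R$ then satisfies $\ell(R)\geq|\partial F|\geq d$, so again $\rho(R)\geq0$.

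For the converse we use the argument of~\cite[Lemma~1]{FL}. Among the shortest cycles of $M^\infty$, let $C$ be one that encloses the fewest faces, and let $F$ be the set of these faces. Let $F'$ be the image of $F$ under a non-trivial deck transformation. The deck group is torsion-free and acts freely on faces, so $F'\neq F$. We have
\[
|\partial(F\cap F')|+|\partial(F\cup F')|\leq|\partial F|+|\partial F'|=2|C|.
\]
If $F\cap F'$ were non-empty, both terms on the left would be at least $|C|$. Then $\partial(F\cap F')$ would be a shortest cycle enclosing fewer faces than $C$, which is impossible. Hence the interior of $C$ projects injectively onto a region $R$ of $M$, and $|C|-d=\rho(R)\geq0$.
\end{proof}

\subsection{Jaeger trees and flows}

Let $H$ be a finite acyclic digraph with node set $N$, drawn on a surface. We regard $H$ as a ribbon graph, whose bands may be twisted. It is rooted at a corner of a node $r$, with a local orientation.

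The \emph{tour} of a spanning tree $T$ is the walk around $T$ that starts at the root corner and follows this orientation. The arcs outside $T$ are called \emph{chords}. The tour meets each chord twice, once at each end. We call $T$ a \emph{Jaeger tree}~\cite{KT} if every chord is met first at its tail.

We write $T_x$ for the set consisting of $x$ and its descendants. An arc of $T$ is \emph{inward} if it points towards the root. When a subgraph is \emph{rooted at $x$ through an arc $a$}, its root corner is the corner of $x$ that contained $a$, and its local orientation is carried along $a$.

A \emph{flow on $T$} is a function $\phi$ from the arcs to the non-negative integers that vanishes on chords. We let $\operatorname{div}\phi(x)$ be the flow leaving $x$ minus the flow entering $x$. For $\beta:N\to\mathbb Z$ with $\beta(N)=0$, a \emph{solution} for $(H,\beta)$ is a Jaeger tree together with a flow $\phi$ on it, such that $\operatorname{div}\phi=\beta$ and $\phi>0$ on the inward arcs.

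\begin{lemma}\label{lem:jaeger}
There is a solution for $(H,\beta)$ if and only if the following condition holds:
\begin{itemize}
\item[$(*)$] if no arc enters $Y\subseteq N$, then $\beta(Y)\geq0$, with strict inequality when $Y\neq\emptyset$ and $r\notin Y$.
\end{itemize}
In that case the solution is unique.
\end{lemma}

\begin{proof}
Suppose that a solution exists and that no arc enters $Y$. Then $\beta(Y)$ is the flow leaving $Y$. If $r\notin Y$, the tree path from any node of $Y$ to $r$ leaves $Y$ by an inward arc. This proves $(*)$.

Now assume $(*)$. We argue by induction on the number of arcs. If no arc is incident to $r$, then $(*)$ applied to $\{r\}$ and to its complement forces $N=\{r\}$, and we are done. Otherwise let $a$ be the first arc after the root corner, and let $x$ be its other end. Let $\cX$ be the family of sets that contain $x$, do not contain $r$, and are entered by no arc except possibly $a$. Let $m$ be the minimum of $\beta$ on $\cX$, with $m=+\infty$ if $\cX$ is empty. Since $\cX$ is stable under union and intersection, it has a largest minimizer $X$ as soon as it is non-empty.

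We first observe that
\begin{equation}\label{eq:forced}
\text{in a solution with $a\in T$, we have $T_x=X$.}
\end{equation}
Indeed, $T_x$ is toured first, so all chords between $T_x$ and its complement have their tail in $T_x$. Hence $T_x\in\cX$. Moreover $\beta(T_x)=\phi(a)$ if $a$ is inward, and $\beta(T_x)=-\phi(a)$ otherwise. For $X'\in\cX$, the difference $\beta(X')-\beta(T_x)$ is the flow on the arcs other than $a$ that leave $X'$. It is non-negative. It is positive if $X'\not\subseteq T_x$, because an inward arc other than $a$ then leaves $X'$. This proves~\eqref{eq:forced}.

\emph{Case 1: the tail of $a$ is $r$, and $m>0$.} A solution with $a\in T$ would give $m=-\phi(a)\leq0$. So the solutions for $H$ are exactly those for $H-a$. A set entered by $a$ and by no other arc belongs to $\cX$, so $H-a$ satisfies $(*)$ and induction applies.

\emph{Case 2: the head of $a$ is $r$, or $m\leq0$.} If the head of $a$ is $r$, then the nodes from which $x$ can be reached form a member of $\cX$, by acyclicity, and $m\geq1$ by $(*)$. In this situation $a$ cannot be a chord, since it is met first at its head. If $m\leq0$, then $a$ cannot be a chord either, since $H-a$ violates $(*)$.

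By~\eqref{eq:forced}, every solution therefore consists of the arc $a$ with flow $|m|$, a solution for $(H[X],\beta-m\one_x)$ rooted at $x$ through $a$, and a solution for $(H[N\setminus X],\beta+m\one_r)$ rooted at $r$. Conversely, any two such solutions combine into a solution for $H$, because the other arcs between the two parts leave $X$ and $X$ is toured first.

It remains to check $(*)$ for the two parts. Let $Y\subseteq X$ be entered by no arc of $H[X]$. If $x\in Y$, then $Y\in\cX$ and $\beta(Y)-m\geq0$. If $x\notin Y$, then no arc of $H$ enters $Y$, and $(*)$ for $H$ applies. Next let $Y\subseteq N\setminus X$ be non-empty and entered by no arc of $H[N\setminus X]$. If $r\in Y$, then no arc enters $X\cup Y$, so $\beta(Y)+m\geq0$. If $r\notin Y$, then $X\cup Y$ is a member of $\cX$ larger than $X$, so $\beta(Y)>0$.
\end{proof}

\section{Canonical orientations in arbitrary genus}\label{sec:canonical}

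\subsection{Placing the surplus}

Assume now that $H$ is connected, and let $\rho:N\to\mathbb Z$ be any function. Call a set of nodes \emph{closed} if no arc leaves it. Given a Jaeger tree $T$ and a flow $\phi$ on $T$, define the \emph{excess}
\[
\delta=\rho+\operatorname{div}\phi .
\]
A \emph{gate} is a node that is either the root or the tail of an inward arc of flow zero. The pair $(T,\phi)$ is \emph{canonical} if:
\begin{itemize}
\item[(i)] $\delta\geq0$ at the gates, and $\delta=0$ at all other nodes;
\item[(ii)] for every gate $x$, no arc of $H$ enters $T_x$.
\end{itemize}

\begin{proposition}\label{prop:canonical}
There is a canonical pair if and only if $\rho(S)\geq0$ for every closed set $S$. In that case it is unique.
\end{proposition}

\begin{proof}
For any flow and any closed set $S$ we have
\begin{equation}\label{eq:cut}
\rho(S)=\delta(S)+(\text{flow entering }S),
\end{equation}
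so the condition is necessary. Assume that it holds, and argue by induction on $|N|$. The closed sets containing $r$ are stable under union and intersection. Among those that minimize $\rho$, there is thus a smallest one, $S_0$.

\emph{Existence.} On $H[S_0]$ put $\beta=\rho(S_0)\one_r-\rho$. If no arc of $H[S_0]$ enters $Y\subseteq S_0$, then $S=S_0\setminus Y$ is closed in $H$. When $r\in Y$ we get $\beta(Y)=\rho(S)\geq0$. When $r\notin Y$ and $Y\neq\emptyset$ we get $\beta(Y)=\rho(S)-\rho(S_0)>0$. So Lemma~\ref{lem:jaeger} gives a solution $(T_0,\phi_0)$ for $(H[S_0],\beta)$.

Let $C$ be a connected component of $H-S_0$. There are arcs between $C$ and $S_0$, and all of them point to $S_0$. Let $a_C$ be the first one met by the tour of $T_0$, and root $H[C]$ at the tail of $a_C$ through $a_C$. If $S$ is closed in $H[C]$, then $S\cup S_0$ is closed in $H$, so $\rho(S)\geq0$ by the minimality of $\rho(S_0)$. By induction $H[C]$ has a unique canonical pair. Attach it to $T_0$ by the arc $a_C$, with flow zero, and do this for every $C$.

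The other arcs from $C$ to $S_0$ are met at their head only after $C$ has been toured, so the result is a Jaeger tree. Its gates are $r$ and the gates of the components. The excess of $r$ is $\rho(S_0)\geq0$, and no arc enters a component. Hence (i) and (ii) hold.

\emph{Uniqueness.} Let $(T,\phi)$ be canonical. Let $S_1$ be the set of nodes that lie in no $T_x$ with $x\neq r$ a gate. It is closed by (ii) and no flow enters it, so $\rho(S_1)=\delta(r)$.

By~\eqref{eq:cut}, every closed set $S$ containing $r$ has $\rho(S)\geq\delta(r)$, and equality implies that no flow enters $S$. In the case of equality, a node outside $S$ whose parent is in $S$ is the tail of an inward arc of flow zero, hence a gate. Therefore $S\supseteq S_1$. This proves that $S_1=S_0$. By Lemma~\ref{lem:jaeger}, the restriction of $(T,\phi)$ to $S_0$ is $(T_0,\phi_0)$.

The maximal sets $T_x$ with $x\neq r$ a gate are connected, and by (ii) no arc joins two of them. They are thus the components of $H-S_0$. Each component $C$ is attached by $a_C$, since otherwise $a_C$ would be a chord met first at its head. Finally, $(T,\phi)$ restricts to a canonical pair of $H[C]$, which is unique by induction.
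\end{proof}

\subsection{The derived graph of a map}

Let $M$ be a rooted map. Its \emph{derived graph} $\hM$ is drawn on the same surface and has a node for every vertex, edge and face of $M$. Each half-edge gives an arc from its vertex to its edge. Each side of an edge gives an arc from the edge to the face on that side. We add a \emph{root arc} from $v_0$ to $f_0$, drawn in the root corner. We root $\hM$ at $v_0$ just after this arc, so that it is the last arc around $v_0$.

At each edge-node there are four arcs, which alternately come from a vertex-node and go to a face-node. Every face of $\hM$ is a quadrangle of type vertex, edge, face, edge, except for two triangles along the root arc. The triangle containing the root corner is the \emph{root triangle}. Conversely, a connected ribbon graph with these properties is the derived graph of a unique rooted map, which is obtained by erasing the face-nodes and smoothing the edge-nodes.

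The digraph $\hM$ is acyclic, and its closed sets are the regions of $M$. Lemma~\ref{lem:girth} and Proposition~\ref{prop:canonical} now give the following, the last assertion being~\eqref{eq:rho} for the whole surface.

\begin{theorem}\label{thm:canonical}
Let $k\geq2$ and $d\geq1$. A rooted map $M$ of Euler genus $k$ has essential girth at least $d$ if and only if $\hM$ has a canonical pair for the demand $\rho$. This pair is unique, and its excesses sum to $d(k-2)$.
\end{theorem}

We will see in Section~\ref{sec:proofmain} that all gates are vertices of $M$. If all faces have degree $d$, the flow is therefore a weighting of the half-edges of $M$ in which every edge has weight $d-2$ and every vertex $v$ has weight $d+\delta(v)$. For $k=2$ this is a $\frac d{d-2}$-orientation in the sense of~\cite{FL}.

\section{Bijective results}\label{sec:bij}

\subsection{Terminology for mobiles}

A \emph{mobile} is a plane tree with at least two edges whose vertices are black or white. Adjacent vertices may have the same color, and black vertices may carry dangling half-edges called \emph{buds}. The tree is rooted at a corner of a white vertex, and we walk around it from this corner. We require that the last edge at the root, called the \emph{root edge}, leads to a black vertex. The \emph{degree} of a black vertex counts its buds and its incident edges other than the root edge.

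The \emph{height} starts at $0$. It increases by $1$ whenever the walk arrives at a white vertex along a non-root edge, and it decreases by $1$ at every bud. Some white leaves other than the root are \emph{special}, and the other white vertices are \emph{regular}. Each special leaf carries a \emph{mark} $+i$ or $-i$, where $1\leq i\leq h$ and $h$ is the height on arrival at that leaf.

\subsection{The closure bijection}

Each non-root edge of the mobile will become an edge of a map. Its two half-edges $h$ and $\bar h$ are used as \emph{letters} that stand for the two directions of this future edge. For a word $A$, let $\overline A$ be obtained by reversing $A$ and replacing each letter by its opposite.

While walking around the mobile we maintain a word, the \emph{stack}, and a set of cyclic words, the \emph{holes}. Both are initially empty. Their letters are called \emph{free}, and are ordered by their time of creation. The rules are as follows.
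\begin{itemize}
\item[(a)] On arriving at a white vertex along a non-root edge, put the half-edge of arrival (the one incident to that vertex) at the front of the stack.
\item[(b)] At a bud, select the first letter of the stack, remove it, and write it on the bud.
\item[(c)] At a special leaf with mark $\pm i$, after applying (a), select the $i$-th oldest free letter $x$.
\begin{itemize}
\item Suppose that $x$ is in the stack, written $AxB$. If the sign is $+$, the stack becomes $B$ and $Ax$ becomes a hole. If the sign is $-$, the stack becomes $\overline{Ax}\,B$.
\item Suppose that $x$ is in a hole, written $Ax$, and that the stack is $B$. The hole disappears. The stack becomes $AxB$ if the sign is $+$, and $\overline{Ax}\,B$ if the sign is $-$.
\end{itemize}
\end{itemize}
The height is the number of free letters. The mobile is \emph{closable} if the stack is non-empty at every bud and no free letter remains at the end.

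For a closable mobile, read around each black vertex its half-edges and the letters written on its buds, omitting the root edge. This gives one cyclic word per black vertex, and every non-root edge occurs exactly twice in these words. The \emph{closure} of the mobile is the map obtained by gluing polygons according to these words. It is rooted at the corner where the root edge was omitted, oriented in the reading direction.

Informally, the stack is the unfinished boundary of the map, read from the current vertex back to the root. Rule (c) identifies the special leaf with the corner at the end of $x$.

Let $\tau(B)$ be the tree obtained from a mobile $B$ by inserting a node in every non-root edge and deleting the buds and the special leaves.

\begin{theorem}\label{thm:closure}
Let $k\geq0$. The mapping that sends $B$ to its closure $M$ and the tree $\tau(B)$ is a bijection from the closable mobiles with $k$ special leaves to the pairs made of a rooted map $M$ of Euler genus $k$ and a Jaeger tree of $\hM$. Regular white vertices correspond to vertices of $M$, and black vertices correspond to faces of the same degree. The map is orientable if and only if all marks are positive.
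\end{theorem}

The proof is given in Section~\ref{sec:proofclosure}.

\subsection{Bijection for maps of essential girth at least $d$}

We now put integer weights on the half-edges of a mobile, buds excluded. They are non-negative at white vertices and non-positive at black vertices. The weight of a vertex or of an edge is the total weight of its half-edges. A \emph{gate} is a regular white vertex that is either the root or has weight $0$ on the half-edge towards its parent.

A \emph{$d$-mobile} is a closable mobile with such weights that satisfies:
\begin{itemize}
\item[(M1)] The root edge has weight $0$, and every other edge has weight $d-2$.
\item[(M2)] A black vertex of degree $i$ has weight $d-i$, and its half-edges towards its children have negative weight.
\item[(M3)] Special leaves have weight $0$, gates have weight at least $d$, and all other white vertices have weight $d$.
\item[(M4)] During the walk around the subtree of a gate, rules (b) and (c) select only letters of edges of this subtree.
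\end{itemize}

\begin{theorem}[maps on all surfaces of Euler genus at least $2$]\label{thm:main}
For $d\geq1$ and $k\geq2$, the closure is a bijection from the $d$-mobiles with $k$ special leaves to the rooted maps of Euler genus $k$ and essential girth at least $d$. The map is orientable if and only if all marks are positive. Its vertices correspond to the regular white vertices, and its faces correspond to the black vertices, with the same degrees.
\end{theorem}

The proof is given in Section~\ref{sec:proofmain}. Let us record three remarks.

The weights are determined by the underlying tree, working from the leaves to the root. For instance, if the half-edges from a non-root regular white vertex to its children have total weight $w$, then its remaining half-edge has weight $\max(0,d-w)$. It follows that all weights are even when $d$ and all face-degrees are even.

By Theorem~\ref{thm:canonical}, the weights of the gates exceed $d$ by a total of $d(k-2)$. On the torus and on the Klein bottle, every regular white vertex thus has weight $d$.

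Requiring the black end of the root edge to have degree $d$ gives the maps of essential girth exactly $d$ with a root-face of degree $d$. On the torus this family contains the rooted versions of the maps treated in~\cite{FL}.

\subsection{Essentially simple triangulations}

Take $d=3$ and let all black vertices have degree $3$. By (M2) they have no children. The one on the root edge has three buds, and the others have two. Call an edge a \emph{stem} of its parent endpoint if it is not the root edge and leads to a black vertex, a special leaf or a gate. Conditions (M1)--(M3) then say that every gate has at least three stems and every other regular white vertex has exactly two. Trees with two stems per vertex are those of~\cite{PS}. Theorem~\ref{thm:main} thus extends that encoding to every surface of Euler genus at least $2$.

As an example, let the root have three stems, with half-edges $a,b,c$ at the root. Let the first two lead to special leaves with mark $+1$, and the third to a black vertex. The first leaf creates the hole $(\bar a)$. The second leaf merges this hole into the stack, which is $b\,\bar a\,\bar b\,a$ on returning to the root. The two black vertices then read $b\,\bar a\,\bar c$ and $c\,\bar b\,a$. This is the toroidal triangulation with one vertex.

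\section{Counting results}\label{sec:count}

\begin{proposition}
Fix a surface of Euler genus $k\geq2$. Given $n$, $d$ and a set $\Delta\subseteq\{1,\dots,2n\}$, consider the rooted maps on this surface with $n$ edges, essential girth at least $d$ and face-degrees in $\Delta$. Their number can be computed in time polynomial in $n$. If it is non-zero, a uniformly random such map can be generated in expected polynomial time.
\end{proposition}

\begin{proof}
We may assume $d\leq2n$, and we count $d$-mobiles. Call \emph{profile} the length of the stack together with the list of the lengths of the holes. There are at most $k$ holes and $2n$ free letters, so there are polynomially many profiles.

Rules (a) and (b) change the length of the stack by $\pm1$. When rule (c) is applied with a stack of length $s$, the choices are as follows. For each $j\in\{1,\dots,s\}$, one positive mark splits off a hole of length $j$. There are $s$ negative marks that leave the profile unchanged. Each hole of length $j$ is merged into the stack by $j$ marks of each sign. All these numbers depend only on the profile.

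Consider a vertex together with an initial sequence of its buds and child subtrees. Record its color, the length and total weight of this sequence, the numbers of edges and special leaves, whether a negative mark occurs, and the profiles before and after. All weights are at most $d(k-1)+2n$ in absolute value, so there are polynomially many records.

The number of configurations with each record is computed by appending one bud or one subtree at a time. Closability, (M1)--(M3) and the restriction to $\Delta$ involve only recorded data. By (M4), the subtree of a gate is counted starting from the empty profile, and its final stack and holes are then added to the current ones. This is a dynamic program of polynomial size. Choosing each step with probability proportional to the number of its completions gives a uniform $d$-mobile, and its closure is a uniform map.
\end{proof}

As a check, take triangulations on the torus, with $d=3$. There is one mobile with a single regular white vertex, namely the example above. There are ten with two regular white vertices: nine in which the root is the only gate, and one with a second gate. This agrees with the series found in~\cite{FL}, which is $r/(1-3r)^2=z+10z^2+\cdots$ with $r=z(1+r)^4$.

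\section{Proofs of the bijections}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:closure}}\label{sec:proofclosure}

Let $M$ be a rooted map and let $T$ be a Jaeger tree of $\hM$. The tail of the root arc comes last in the tour, so the root arc is not a chord. It belongs to $T$.

At each edge-node we group the four arcs into two \emph{pairs}. A pair consists of an arc going to a face-node and the arc that follows it in the tour, which comes from a vertex-node $v$. We use the pair as a letter, standing for the edge of $M$ traversed from $v$.

\subsubsection*{Rebuilding the derived graph.}

We start from $T$, follow its tour, and insert each chord when it is met for the second time, that is, at its head. A chord that has been met only once is \emph{pending}. Let $G$ be the current ribbon graph, made of $T$ and the chords inserted so far.

The boundary component of $G$ through the root corner consists of a walk from that corner to the current position, called the \emph{frontier}, followed by the rest of the tour. Any other boundary component that is not a face of $\hM$ is called a \emph{hole}. The tail of every pending chord lies on the frontier or on a hole.

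A walk along the boundary of $G$ is \emph{regular} if it alternates between vertex-nodes and edge-nodes, and passes exactly one pending chord at each edge-node. It is then a walk in $M$. Reading it backwards gives a word.

\begin{claim}
Between the steps described below, every hole is regular. The frontier is a regular walk from $v_0$ to a vertex-node $v$, followed by one of:
\begin{itemize}
\item[\rm(1)] nothing;
\item[\rm(2)] an edge-node $e$;
\item[\rm(3)] an edge-node $e$ and a face-node $f$.
\end{itemize}
In states {\rm(2)} and {\rm(3)}, no pending chord has been passed in this last visit to $e$.
\end{claim}

We prove the claim by following the tour, which starts in state (1). We call \emph{stack} the word of the regular part of the frontier.

\emph{From state (1).} All arcs at $v$ leave $v$, so the chords met there become pending. The next tree arc leads to state (2), unless it is the root arc, which is treated below.

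\emph{From state (2).} The next arc at $e$ goes to a face-node. If it is in $T$, we reach state (3). Otherwise it becomes pending, and we consider the second arc of its pair $h$.

If this second arc is in $T$, we reach state (1) with $h$ added at the front of the stack. This is rule (a).

If it is a chord, we are at its head, so it is pending. Its tail lies in a corner of a vertex-node on the frontier or on a hole. After $h$ is added to the stack, each such corner is the end of exactly one free letter $x$. The chord is specified by $x$ and by one of the two ways of attaching a band. If $x$ is on the frontier, one way cuts off the portion $Ax$ of the frontier as a hole, and the other reverses this portion. If $x$ is on a hole, the frontier now makes a detour around that hole, in one direction or the other. This is rule (c), and we are back in state (2).

\emph{From state (3).} Consider the face of $\hM$ that contains the current position. If it is the root triangle, then the frontier is $v_0,e,f_0$, so the stack is empty, and the tour ends along the root arc.

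Otherwise it is a quadrangle $v,e,f,e'$. Let $a$ be its arc from $e'$ to $f$, which is the next arc met by the tour, and let $a'$ be its arc from $v$ to $e'$. The tail of $a'$ comes just before the arc from $v$ to $e$ along the frontier. Hence $a'$ either belongs to $G$ or is pending.
\begin{itemize}
\item If $a'$ belongs to $G$, the frontier ends with $e',v,e,f$, and $a$ is the pending chord passed at $e'$. Inserting $a$ cuts off the quadrangle. We are in state (3), and the first letter of the stack has become a side of $f$. This is rule (b).
\item If $a'$ is pending, then $a$ is not pending, since in a regular walk both neighbors of a pending chord at an edge-node belong to $G$. As we are at the head of $a$, it follows that $a\in T$. The tour follows $a$ to $e'$ and meets $a'$ next. Inserting $a'$ cuts off the quadrangle. We are in state (2) with the same stack, and the pair $(a,a')$ is the next side of $f$.
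\end{itemize}

\emph{After the root arc.} When the tour goes from $v_0$ to $f_0$, the current face is the non-root triangle $v_0,f_0,e'$. The two cases just described apply with $e$ omitted, and they cut off this triangle. The face-node $f_0$ is not visited before this step, so the triangle never arises in state (3). This proves the claim.

\subsubsection*{From Jaeger trees to mobiles.}

The analysis of state (3) shows that whenever the tour follows a tree arc from a face-node to an edge-node, the next arc is a chord. So each pair contains at most one arc of $T$. Since $T$ is spanning, at least one pair at each edge-node contains one.

Color the vertex-nodes white and the face-nodes black. Turn each pair into a half-edge, attached to the other end of its tree arc. If the pair has no tree arc, attach the half-edge to a new special leaf, with the mark that specifies its chord in state (2). Turn the heads of chords at face-nodes into buds, and turn the root arc into the root edge.

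This gives a mobile $B$ with $\tau(B)=T$, and the steps above are rules (a)--(c) applied to $B$. No chord is pending at the end of the tour, so no free letter remains. Thus $B$ is closable. The word read around each black vertex is the contour of the corresponding face, so the closure of $B$ is $M$.

\subsubsection*{From mobiles to Jaeger trees.}

Conversely, let $B$ be a closable mobile and let $T=\tau(B)$. At each inserted node, provide a pair of positions for each of the two half-edges. The tree arc takes the first position if the half-edge is at a black vertex, and the second position if it is at a regular white vertex.

Now use the steps above as instructions for inserting chords. In state (2), the chord of a special leaf is given by its mark. In state (3), the chord is forced, as it must cut off a quadrangle (or a triangle, after the root arc). This is always possible, because the stack is non-empty at every bud.

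At the end there is no hole, and the frontier closes up into the root triangle. All positions at edge-nodes are filled, and all faces are of the required type. The resulting ribbon graph is therefore $\hM$ for a rooted map $M$. The tail of every chord was attached in a corner already toured, so $T$ is a Jaeger tree. Both constructions perform the same steps, so they are inverse to each other.

\subsubsection*{The surface.}

If $B$ has $V$ regular white vertices, $F$ black vertices and $k$ special leaves, it has $V+F+k-2$ non-root edges. Hence $M$ has Euler characteristic $2-k$. As long as all marks met are positive, $G$ is orientable and its frontier and holes are directed coherently. The first negative mark attaches a band that is incompatible with this orientation. So $M$ is orientable exactly when all marks are positive.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

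Let $B$ be a closable mobile, let $M$ be its closure, and let $T=\tau(B)$. By Theorems~\ref{thm:canonical} and~\ref{thm:closure}, it suffices to show that the weightings that make $B$ a $d$-mobile correspond to the flows $\phi$ that make $(T,\phi)$ canonical.

Given a flow, give weight $\phi(a)$ to the half-edge of an arc $a$ at a regular white vertex, and weight $-\phi(a)$ to the half-edge of an arc $a$ at a black vertex. Give weight $0$ to the half-edges at special leaves. This identifies flows on $T$ with the weightings that have the required signs and weight $0$ on the root edge and on the special leaves. Writing $w$ for weights, the excesses are
\[
\delta(v)=w(v)-d,\qquad \delta(e)=d-2-w(e),\qquad \delta(f)=\deg(f)-d+w(f).
\]

An inward arc goes either from a regular white vertex to its parent edge-node, or from an edge-node to its parent face-node. In the second case, a chord into the edge-node is inserted as soon as the tour reaches it. The tail of this chord was toured earlier, so the chord enters the subtree of the edge-node. Condition (ii) therefore forbids an edge-node to be a gate.

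The absence of such gates is exactly the condition in (M2) that half-edges from black vertices to their children have negative weight. Once it holds, the gates of $(T,\phi)$ are those of $B$, and (i) is equivalent to the remaining conditions in (M1)--(M3).

It remains to compare (ii) with (M4) at a white gate $x$. Both are vacuous if $x$ is the root, so assume that it is not. The arc from $x$ to its parent leaves $T_x$. Hence an arc enters $T_x$ if and only if some chord inserted during the tour of $T_x$ has its tail outside $T_x$.

Call a letter \emph{new} if its edge lies in the subtree of $x$, and \emph{old} otherwise. Suppose that, up to some time in the tour of $T_x$, only new letters have been selected. By induction on the steps, the vertex-node $v$ of the claim and both ends of every new free letter lie in $T_x$. The old free letters are untouched, and each of them ends at a vertex-node outside $T_x$.

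The next chord inserted is of one of three kinds. A chord $a'$ in state (3) has tail $v$, which is in $T_x$. A chord given by rule (b) has its tail at the edge-node of the selected letter. A chord given by rule (c) has its tail at the end of the selected letter. In the last two cases, the tail is in $T_x$ if and only if the selected letter is new. So no arc enters $T_x$ if and only if only new letters are selected, which is (M4).\qed

\begin{thebibliography}{99}

\bibitem{AGK} B.~Albar, D.~Gon\c{c}alves and K.~Knauer. Orienting triangulations. \emph{J. Graph Theory} 83 (2016).

\bibitem{Be} O.~Bernardi. Tutte polynomial, subgraphs, orientations and sandpile model: new connections via embeddings. \emph{Electron. J. Combin.} 15 (2008).

\bibitem{BF1} O.~Bernardi and \'E.~Fusy. A bijection for triangulations, quadrangulations, pentagulations, etc. \emph{J. Combin. Theory Ser. A} 119 (2012).

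\bibitem{BF2} O.~Bernardi and \'E.~Fusy. Unified bijections for maps with prescribed degrees and girth. \emph{J. Combin. Theory Ser. A} 119 (2012).

\bibitem{Bet} J.~Bettinelli. A bijection for nonorientable general maps. \emph{Ann. Inst. Henri Poincar\'e D} 9 (2022).

\bibitem{BG} J.~Bouttier and E.~Guitter. On irreducible maps and slices. \emph{Combin. Probab. Comput.} 23 (2014).

\bibitem{Budd} T.~Budd. On polynomials counting essentially irreducible maps. \emph{Electron. J. Combin.} 29 (2022).

\bibitem{CFL} L.~Castelli Aleardi, \'E.~Fusy and T.~Lewiner. Schnyder woods for higher genus triangulated surfaces, with applications to encoding. \emph{Discrete Comput. Geom.} 42 (2009).

\bibitem{CD} G.~Chapuy and M.~Do{\l}\c{e}ga. A bijection for rooted maps on general surfaces. \emph{J. Combin. Theory Ser. A} 145 (2017).

\bibitem{CMS} G.~Chapuy, M.~Marcus and G.~Schaeffer. A bijection for rooted maps on orientable surfaces. \emph{SIAM J. Discrete Math.} 23 (2009).

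\bibitem{DGL} V.~Despr\'e, D.~Gon\c{c}alves and B.~L\'ev\^eque. Encoding toroidal triangulations. \emph{Discrete Comput. Geom.} 57 (2017).

\bibitem{FG} \'E.~Fusy and E.~Guitter. Maps of unfixed genus and blossoming trees. arXiv:2003.00885.

\bibitem{FL} \'E.~Fusy and B.~L\'ev\^eque. Orientations and bijections for toroidal maps with prescribed face-degrees and essential girth. arXiv:1807.00522.

\bibitem{KT} T.~K\'alm\'an and L.~T\'othm\'er\'esz. Root polytopes and Jaeger-type dissections for directed graphs. arXiv:2105.00960.

\bibitem{Lep} M.~Lepoutre. Blossoming bijection for higher-genus maps. \emph{J. Combin. Theory Ser. A} 165 (2019).

\bibitem{PS} D.~Poulalhon and G.~Schaeffer. Optimal coding and sampling of triangulations. \emph{Algorithmica} 46 (2006).

\end{thebibliography}

\end{document}
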